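\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Uniformization of projective metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30L10; Secondary 28A75, 30L05, 53C60, 53C70}

\begin{abstract}
We study the metrics of Hilbert's fourth problem: continuous metrics on a convex domain in $\R^n$ for which line segments are shortest paths. We show that every such metric has locally finite Hausdorff $n$-measure and is $n$-rectifiable. We use the volume estimates to prove that if the metric is quasiconformal to the Euclidean one, in the pointwise metric sense, then the gradient of a convex function maps it onto a domain in $\R^n$ in a bi-Lipschitz way. This answers a question of Kovalev. Without quasiconformality the conclusion fails, even locally. In particular, a Busemann $G$-space need not be locally bi-Lipschitz equivalent to a Euclidean space.
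\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\emph{Hilbert's fourth problem} asks for the construction and the study of the geometries in which straight lines are shortest. A continuous metric on a convex domain $\Omega\subset\R^n$ is called \emph{projective} if it is additive along line segments. See Section~\ref{sec:projective} for precise definitions. Norms and Hilbert geometries, among them the Klein model of hyperbolic space, are the classical examples.

The construction of projective metrics is well understood. Hamel \cite{Ham} treated the smooth case. Busemann \cite{Bus76} obtained non-smooth examples by fixing a positive measure on the space of hyperplanes and letting $d(x,y)$ be the measure of the hyperplanes that meet $[x,y]$. In the plane, every projective metric is of this \emph{Busemann type} \cite{Ale}, \cite{Amb}, \cite{Pog}. In higher dimensions this is false already for norms, and the general projective metric is described as a limit of smooth ones \cite{Pog}, \cite{Sza}.

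A description by limits says little about the resulting metric space, since uniform limits of smooth metrics may well be fractal. One would like to know how far a projective metric can be from a Finsler metric. This is the model case of the same problem for Busemann's $G$-spaces (cf.\ \cite{Bus55}, \cite{FG}). Differentiation in the affine coordinates does not help, because the derivative of a projective metric can vanish almost everywhere.

Our first main result shows that, in the sense of measure, every projective metric is $n$-dimensional and Finslerian.

\begin{theorem}\label{thm:measure}
Let $d$ be a projective metric on a convex domain $\Omega\subset\R^n$. Then every $n$-simplex $\Delta\subset\Omega$ satisfies
\[
0<\Ha^n_d(\Delta)\le C(n)(\diam_d\Delta)^n .
\]
Moreover, $(\Omega,d)$ is countably $n$-rectifiable.
\end{theorem}

Thus $(\Omega,d)$ has Hausdorff dimension $n$, and by Kirchheim's theorem \cite{Kir} it is approximately a normed space at $\Ha^n_d$-almost every point. For metrics of Busemann type, finiteness of the measure can also be deduced from the packing lemma of Chazelle and Welzl \cite{CW}. That argument needs a positive measure on hyperplanes.

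To prove Theorem~\ref{thm:measure}, we construct a finite measure that gives mass at least $c(n)r^n$ to each small ball of radius $r$. It is a limit of Holmes--Thompson volumes of smooth projective metrics. We estimate these volumes by applying the formulas of Crofton and Santal\'o in affine subspaces of all dimensions.

We next turn to bi-Lipschitz parametrization. Here quasisymmetric control is not sufficient in general: Laakso \cite{Laa} constructed an Ahlfors $2$-regular geodesic metric on the plane that is quasisymmetric to the Euclidean metric and has no bi-Lipschitz embedding in a uniformly convex Banach space. Deciding when such metrics are bi-Lipschitz Euclidean is closely related to the quasiconformal Jacobian problem \cite{BHS}.

Kovalev \cite{Kov} asked whether every \emph{projective} metric that is locally quasisymmetric to the Euclidean metric has a bi-Lipschitz embedding in $\R^n$. He constructed an embedding for metrics of Busemann type whose hyperplane measure satisfies a uniform transversality condition. Our second main result answers the question in all dimensions, and under a weaker, infinitesimal hypothesis.

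\begin{theorem}\label{thm:bilip}
Let $d$ be a projective metric on a convex domain $\Omega\subset\R^n$, $n\ge2$. Suppose that the identity map $(\Omega,|\cdot|)\to(\Omega,d)$ is metrically $H$-quasiconformal. Then there is a convex function $\psi\in C^1(\Omega)$ such that
\[
c(n)H^{1-n}\,d(x,y)\le|\nabla\psi(x)-\nabla\psi(y)|\le d(x,y)\qquad\text{for all }x,y\in\Omega .
\]
If $(\Omega,d)$ is complete, then $\nabla\psi$ maps $\Omega$ onto $\R^n$.
\end{theorem}

Metric quasiconformality is defined in Section~\ref{sec:qc}. In the proof, the measure behind Theorem~\ref{thm:measure} yields absolute continuity on lines, which allows the pointwise hypothesis to survive smoothing. The embedding is then a vector-valued average, as in \cite{Kov}. We average over directions rather than hyperplanes, and convexity of the infinitesimal norms takes the place of positivity of the hyperplane measure.

Quasiconformality cannot be omitted from Theorem~\ref{thm:bilip}, and rectifiability in Theorem~\ref{thm:measure} cannot be improved to the existence of bi-Lipschitz charts.

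\begin{theorem}\label{thm:example}
For every $n\ge2$ there is a proper, strictly projective metric $d$ on $\R^n$ such that no non-empty open subset of $(\R^n,d)$ has a bi-Lipschitz embedding in a uniformly convex Banach space.
\end{theorem}

Such a space is a Busemann $G$-space in which every geodesic is a globally minimizing line. No open part of it is isometric to a manifold with a continuous Finsler metric, whichever coordinates are used.

Theorem~\ref{thm:example} is proved in Section~\ref{sec:examples}. That section contains the following examples.
\begin{enumerate}
\item[5.1.] A projective metric that is nowhere locally bi-Lipschitz Euclidean.
\item[5.2.] A projective metric whose Hausdorff measure is singular with respect to Lebesgue measure.
\item[5.3.] Hyperbolic space, which shows that simplices cannot be replaced by balls in Theorem~\ref{thm:measure}.
\end{enumerate}

\section{Projective metrics}\label{sec:projective}

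Throughout, $\Omega\subset\R^n$ is a non-empty convex open set. Topological and affine notions refer to $\R^n$, and simplices are closed and non-degenerate.

\begin{definition}
A metric $d$ on $\Omega$ is \emph{projective} if it is continuous on $\Omega\times\Omega$ and
\begin{equation}\label{eq:additive}
d(x,z)=d(x,y)+d(y,z)\qquad\text{whenever }y\in[x,z].
\end{equation}
It is \emph{strictly projective} if the equality in \eqref{eq:additive} holds only for $y\in[x,z]$.
\end{definition}

We write $B(x,r)$ and $\overline B(x,r)$ for the open and closed balls of $d$, and $D(x,t)$ for open Euclidean balls. The Hausdorff $n$-measure of $d$ is $\Ha^n_d$. By \eqref{eq:additive}, the balls of $d$ are star-shaped about their centers. Since $d(x,\cdot)$ has a positive minimum on each small Euclidean sphere about $x$, it follows that $d$ induces the Euclidean topology.

\begin{lemma}\label{lem:hull}
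We have $\conv B(x,r)\subset B(x,(n+1)r)$.
\end{lemma}

\begin{proof}
If $z\in[a,b]$, then
\[
2d(x,z)\le d(x,a)+d(x,b)+d(a,b)\le 2d(x,a)+2d(x,b).
\]
By induction, $d(x,z)\le\sum_i d(x,a_i)$ for $z\in\conv\{a_0,\dots,a_n\}$. The claim follows from Carath\'eodory's theorem.
\end{proof}

On each line $\ell$ there is a \emph{length measure} $\lambda_\ell$, the Radon measure on $\ell\cap\Omega$ with $\lambda_\ell([a,b])=d(a,b)$. For a unit vector $v$ we define a Radon measure on $\Omega$ by
\[
\Lambda_v=\int_{v^\perp}\lambda_{y+\R v}\,dy .
\]

\begin{definition}
A projective metric $d_F$ on a convex domain $U$ is \emph{smooth} if
\[
d_F(x,y)=\int_0^1F(x+t(y-x),y-x)\,dt,
\]
where $F$ is smooth on $U\times(\R^n\setminus\{0\})$, each $F(x,\cdot)$ is a norm, and the Hessian $D_v^2F(x,v)$ is positive definite on $v^\perp$.
\end{definition}

Approximation by smooth projective metrics goes back to Pogorelov \cite{Pog}; see also \cite{Sza}. We give a proof because we need the last assertion of the following lemma.

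\begin{lemma}\label{lem:smooth}
Let $d$ be a projective metric on $\Omega$, let $U$ be a convex domain with compact closure in $\Omega$, and let $\e>0$. Then there is a smooth projective metric $d_F$ on $U$ with $|d_F-d|\le\e$ on $U\times U$. If $\Lambda_v\le H\Lambda_w$ for all unit vectors $v,w$, then $F$ can be chosen so that
\begin{equation}\label{eq:ecc}
F(x,v)\le 2HF(x,w)\qquad\text{for all }x\in U\text{ and }|v|=|w|=1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth probability density supported close to $0\in\R^n$. On a convex neighborhood of $\overline U$, put
\[
d'(x,y)=\int d(x+b,y+b)\varphi(b)\,db,\qquad
F'(x,v)=\int\varphi(z-x)\,d\Lambda_v(z)\quad(|v|=1).
\]
Extend $F'$ to be positively homogeneous in $v$. Then $d'$ is a projective metric, and $F'$ is even in $v$ and continuous in $x$. Fubini's theorem gives
\[
d'(x,x+sv)=\int_0^sF'(x+tv,v)\,dt .
\]
Divide the inequality $d'(x,x+sv+sw)\le d'(x,x+sv)+d'(x+sv,x+sv+sw)$ by $s$ and let $s\to0$. We find that $F'(x,\cdot)$ is a seminorm. These seminorms are locally uniformly bounded on a basis, hence locally uniformly Lipschitz. Thus $F'$ is jointly continuous.

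Next let $\kappa$ be a probability measure on the affine group that has a smooth density supported close to the identity. For small $\delta>0$, put
\[
F(x,v)=\int F'(Ax+b,Av)\,d\kappa(A,b)+\delta|v| .
\]
Near a given $(x_0,v_0)$ with $v_0\ne0$, choose affine maps that depend smoothly on $(x,v)$ and carry $(x_0,v_0)$ to $(x,v)$. A change of variables in the group moves the dependence on $(x,v)$ to the density of $\kappa$. Hence $F$ is smooth for $v\neq0$. The term $\delta|v|$ gives the required positivity. Finally,
\[
d_F(x,y)=\int d'(Ax+b,Ay+b)\,d\kappa(A,b)+\delta|x-y|
\]
is a projective metric. It is uniformly close to $d$ when $\delta$ and the two supports are small.

If $\Lambda_v\le H\Lambda_w$ for all unit vectors, then $F'(x,v)\le HF'(x,w)$ for all unit vectors. This gives \eqref{eq:ecc} as soon as $\|A\|\|A^{-1}\|\le2$ on the support of $\kappa$.
\end{proof}

We also need Hamel's equations \cite{Ham}.

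\begin{lemma}\label{lem:hamel}
Let $d_F$ be a smooth projective metric on $U$, and let $u\ne0$.
\begin{enumerate}
\item[(a)] There is a smooth function $b_u$ on $U$ with $\nabla b_u(x)=\nabla_vF(x,u)$.
\item[(b)] The matrix $D^2_vF(x,u)$ is constant on each line in direction $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the triangle inequality for $d_F$, segments minimize $\int F(\gamma,\gamma')$. Thus they satisfy the Euler--Lagrange equations, which read $\sum_jv_jF_{x_jv_i}=F_{x_i}$. Differentiation with respect to $v_k$ gives
\[
\sum_jv_jF_{x_jv_iv_k}=F_{x_iv_k}-F_{x_kv_i}.
\]
The left side is symmetric in $i,k$ and the right side is antisymmetric, so both vanish. Vanishing of the left side is (b). Vanishing of the right side gives (a), since $U$ is convex.
\end{proof}

\section{Volume and rectifiability}\label{sec:volume}

This section contains the proof of Theorem~\ref{thm:measure}. It rests on the following proposition, which is used again in Section~\ref{sec:qc}. We set $c_k=4^k/(k!)^2$.

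\begin{proposition}\label{prop:mu}
Let $d$ be a projective metric on $\Omega$ and $\Delta\subset\Omega$ an $n$-simplex. Then there is a Borel measure $\mu$ on $\Delta$ such that $\mu(\Delta)\le(n+1)(\diam_d\Delta)^n$ and
\begin{equation}\label{eq:lower}
\mu(B(x,r))\ge c_nr^n\qquad\text{whenever }B(x,r)\subset\inte\Delta .
\end{equation}
\end{proposition}

We begin with a smooth projective metric $d_F$ on $U$. Let $P$ be an affine subspace of dimension $k\ge1$, with direction space $P_0$. For $x\in P\cap U$, let $K_x\subset P_0$ be the convex body whose support function is $F(x,\cdot)|_{P_0}$. For Borel sets $A\subset P\cap U$ we define
\[
\vol_k(A)=\int_A|K_x|\,dx ,
\]
where $|K_x|$ and $dx$ refer to $k$-dimensional Lebesgue measure. Up to normalization, this is the Holmes--Thompson volume. We let $\vol_0$ be counting measure. Notice that $\vol_1$ is twice the length.

The next lemma states the formulas of Santal\'o and Crofton in the form that we need. See \cite{AF} for the integral geometry of smooth projective metrics.

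\begin{lemma}\label{lem:crofton}
Let $k\ge2$. There is a measure $m$ on the oriented lines in $P$ that meet $U$, with the following properties.
\begin{enumerate}
\item[(a)] For Borel sets $A\subset P\cap U$, we have $k\vol_k(A)=\int\lambda_\ell(A)\,dm(\ell)$, where $\lambda_\ell$ is the length measure of $d_F$.
\item[(b)] If $Q$ is a hyperplane in $P$ and $A\subset Q\cap U$ is a Borel set, then the lines that meet $A$ have measure $2\vol_{k-1}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $d_F$ to $P\cap U$ is a smooth projective metric, so we may assume that $P=\R^k$. For $|u|=1$, let $\rho(x,u)$ be the determinant of $D_v^2F(x,u)$ on $u^\perp$. This is the density of the surface area measure of $K_x$. The volume formula and Cauchy's projection formula (see \cite{Sch}) give
\begin{equation}\label{eq:convex}
|K_x|=\frac1k\int_{S^{k-1}}F(x,u)\rho(x,u)\,du,\qquad
|\pi_\nu K_x|=\frac12\int_{S^{k-1}}|u\cdot\nu|\,\rho(x,u)\,du .
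\end{equation}
Here $\nu$ is a unit vector and $\pi_\nu$ is the orthogonal projection onto $\nu^\perp$.

By Lemma~\ref{lem:hamel}(b), the number $\rho(x,u)$ depends only on the oriented line $x+\R u$. Write this line as $y+\R u$ with $y\in u^\perp$, and put $dm=\rho\,dy\,du$. Then (a) follows from the first formula in \eqref{eq:convex} and Fubini's theorem.

If $\nu$ is a unit normal of $Q$, the lines meeting $A$ have measure
\[
\int_A\int_{S^{k-1}}|u\cdot\nu|\,\rho(x,u)\,du\,dx .
\]
The support function of $\pi_\nu K_x$ is the restriction of $F(x,\cdot)$ to $\nu^\perp$. Hence (b) follows from the second formula in \eqref{eq:convex}.
\end{proof}

The use of Santal\'o's formula to bound the volume of balls from below is familiar from Croke's work \cite{Cro}. In our setting it gives both bounds, by induction on the dimension.

\begin{lemma}\label{lem:bounds}
Let $d_F$ be a smooth projective metric on $U$.
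\begin{enumerate}
\item[(a)] A $k$-simplex $\Delta\subset U$ of $d_F$-diameter at most $R$ satisfies $\vol_k(\Delta)\le(k+1)R^k$.
\item[(b)] If the $d_F$-ball $B_F(x,r)$ has compact closure in $U$, and $P$ is a $k$-dimensional affine subspace through $x$, then $\vol_k(B_F(x,r)\cap P)\ge c_kr^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $k\le1$. Let $k\ge2$, and assume that they hold for $k-1$.

Almost every line that meets $\Delta$ meets exactly two of its facets $\Delta_0,\dots,\Delta_k$, and its intersection with $\Delta$ has length at most $R$. By Lemma~\ref{lem:crofton},
\[
k\vol_k(\Delta)\le R\sum_{i=0}^k\vol_{k-1}(\Delta_i)\le(k+1)kR^k .
\]
This proves (a).

For (b), let $Q$ be a hyperplane in $P$ through $x$. A line through a point $y\in Q\cap B_F(x,r)$ meets the ball in length at least $2(r-d_F(x,y))$. Therefore
\begin{align*}
k\vol_k(B_F(x,r)\cap P)&\ge4\int_{Q\cap U}(r-d_F(x,y))_+\,d\vol_{k-1}(y)\\
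&=4\int_0^r\vol_{k-1}(B_F(x,s)\cap Q)\,ds\ge\frac{4c_{k-1}}k\,r^k .
\end{align*}
Since $c_k=4c_{k-1}/k^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mu}]
By Lemma~\ref{lem:smooth}, there are smooth projective metrics $d_j$ that converge uniformly to $d$ on a convex neighborhood $U$ of $\Delta$. Let $\mu_j$ be the restriction to $\Delta$ of the measure $\vol_n$ of $d_j$. By Lemma~\ref{lem:bounds}(a), a subsequence converges weakly to a measure $\mu$ with the required bound on its total mass.

Suppose that $B(x,r)\subset\inte\Delta$, and let $0<s<s'<r$. For large $j$, the $d_j$-ball with center $x$ and radius $s$ lies in the compact set $\overline B(x,s')$. By Lemma~\ref{lem:bounds}(b),
\[
\mu(B(x,r))\ge\mu(\overline B(x,s'))\ge\limsup_j\mu_j(\overline B(x,s'))\ge c_ns^n .
\]
Letting $s\to r$ gives \eqref{eq:lower}.
\end{proof}

For rectifiability we combine a degree argument with a perturbation theorem of Bate. This strategy appears in the work of David and Le Donne \cite{DL} and of Basso, Marti and Wenger \cite{BMW}. Recall that a metric space is \emph{countably $n$-rectifiable} if countably many Lipschitz images of subsets of $\R^n$ cover it up to an $\Ha^n$-null set. A set is \emph{purely $n$-unrectifiable} if it meets each such image in a null set.

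\begin{theorem}[{\cite[Theorem 1.1]{Bat}}]\label{thm:bate}
Let $X$ be a compact metric space and $S\subset X$ a purely $n$-unrectifiable Borel set with $\Ha^n(S)<\infty$. Suppose that
\[
\liminf_{r\to0}r^{-n}\Ha^n(S\cap B(x,r))>0\qquad\text{for $\Ha^n$-almost every }x\in S .
\]
Then each $L$-Lipschitz map $X\to\R^N$ is a uniform limit of $L$-Lipschitz maps $\Psi$ with $\Ha^n(\Psi(S))=0$.
\end{theorem}

We also use the Federer--Fleming projection in the following form (cf.\ \cite{DS}).

\begin{lemma}\label{lem:ff}
Let $\Sigma\subset\R^N$ be the convex hull of the standard basis. There is $\eta=\eta(N,n)>0$ with the following property. If $E\subset\Sigma$ is compact and $\Ha^n(E)<\eta$, then there is a continuous map $\pi$ from $E$ to the $(n-1)$-skeleton of $\Sigma$ such that $\pi(a)$ belongs to every closed face containing $a$.
\end{lemma}

\begin{proof}
Suppose that $E$ lies in the $k$-skeleton, where $k>n$. Let $G$ be a $k$-face, and let $\xi\notin E$ be a point of the concentric copy of $G$ of half the size. Radial projection from $\xi$ onto $\partial G$ maps $E\cap G$ to a set of $\Ha^n$-measure at most
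\[
C\int_{E\cap G}|a-\xi|^{-n}\,d\Ha^n(a).
\]
Since $k>n$, the mean of this quantity over $\xi$ is at most $C\Ha^n(E\cap G)$. We can thus project $E$ to the $(k-1)$-skeleton while multiplying its measure by at most a constant. We repeat this until the set lies in the $n$-skeleton. If $\eta$ is small, the resulting set omits an interior point of each $n$-face, and we project from these points.
\end{proof}

The next construction is a version of one used by Semmes \cite{Sem} for linearly locally contractible manifolds.

\begin{lemma}\label{lem:stable}
Let $\Delta$ and $\mu$ be as in Proposition~\ref{prop:mu}. Suppose that $B(x,2r)\subset\inte\Delta$ and $\mu(B(x,2r))\le Mr^n$. Then there is a $(C/r)$-Lipschitz map $\Phi\colon(\Delta,d)\to\R^N$ such that
\[
\Ha^n\big(\Psi(\overline B(x,r))\big)\ge c
\]
for every continuous $\Psi\colon\Delta\to\R^N$ with $|\Psi-\Phi|<\delta$. The positive constants $C$, $c$ and $\delta$ depend only on $n$ and $M$.
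\end{lemma}

\begin{proof}
Put $B=\overline B(x,r)$ and $s=r/(8(n+1))$. Let $p_1,\dots,p_N$ be a maximal $s$-separated subset of $B$. The balls $B(p_i,s/2)$ are disjoint and lie in $B(x,2r)$, so \eqref{eq:lower} gives $N\le N_0(n,M)$. Define $\Phi\colon B\to\Sigma$ by
\[
\Phi_i(y)=\frac{(2s-d(y,p_i))_+}{\sum_j(2s-d(y,p_j))_+}.
\]
The denominator is at least $s$. Hence $\Phi$ is $(C/r)$-Lipschitz, and after enlarging $C$ it has a $(C/r)$-Lipschitz extension to $\Delta$.

Let $\delta=1/(4N_0)$. On the $\delta$-neighborhood of $\Sigma$, define a map $T$ into $\Sigma$ by
\[
T_i(a)=\frac{(a_i-\delta)_+}{\sum_j(a_j-\delta)_+}.
\]
Here the denominator is at least $2\delta$, so the Lipschitz constant of $T$ is bounded in terms of $N_0$. If $|\Psi-\Phi|<\delta$, then $T_i(\Psi(y))=0$ whenever $y\in B$ and $\Phi_i(y)=0$.

Suppose that $\Ha^n(\Psi(B))<c$. If $c$ is small, Lemma~\ref{lem:ff} applies to $E=T(\Psi(B))$. Define
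\[
h\colon B\to\R^n,\qquad h(y)=\sum_i\pi_i\big(T(\Psi(y))\big)\,p_i .
\]
At most $n$ terms of this sum are non-zero, so $h(B)$ has Lebesgue measure zero. Only points $p_i\in B(y,2s)$ occur in the sum. By Lemma~\ref{lem:hull},
\[
[y,h(y)]\subset\conv B(y,2s)\subset B(y,r/4).
\]
On the boundary of the bounded open set $B(x,r)$, the linear homotopy from the identity to $h$ therefore avoids $B(x,r/2)$. Homotopy invariance of the degree gives $h(B)\supset B(x,r/2)$. This is a contradiction, since $B(x,r/2)$ is open.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measure}]
Fix $\Delta$, and let $\mu$ be given by Proposition~\ref{prop:mu}. Let $A\subset\inte\Delta$ be compact. For small $r$, inequality \eqref{eq:lower} shows that a maximal $2r$-separated subset of $A$ has at most $\mu(\Delta)/(c_nr^n)$ points. The balls of radius $2r$ about these points cover $A$. Hence $\Ha^n_d(A)\le C(n)(\diam_d\Delta)^n$. Applying this to slightly larger simplices gives the upper bound for $\Ha^n_d(\Delta)$. The lower bound is Szpilrajn's theorem: a compact metric space of topological dimension $n$ has positive $\Ha^n$-measure.

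We now use two standard density theorems \cite[2.10.19]{Fed}. First, since $\mu$ is finite,
\begin{equation}\label{eq:density}
\limsup_{r\to0}r^{-n}\mu(B(x,r))<\infty\qquad\text{for $\Ha^n_d$-almost every }x\in\inte\Delta .
\end{equation}
Second, each Borel set $S\subset\inte\Delta$ satisfies
\begin{equation}\label{eq:density2}
\lim_{r\to0}r^{-n}\Ha^n_d(\overline B(x,r)\setminus S)=0\qquad\text{for $\Ha^n_d$-almost every }x\in S .
\end{equation}
At a point $x$ where \eqref{eq:density} holds, Lemma~\ref{lem:stable} applies for all small $r$, with constants independent of $r$. Taking $\Psi=\Phi$, we get $\Ha^n_d(\overline B(x,r))\ge cC^{-n}r^n$.

Suppose that $\inte\Delta$ is not countably $n$-rectifiable. Since it has finite measure, it contains a purely $n$-unrectifiable Borel set $S$ of positive measure. By the previous estimate and \eqref{eq:density2}, the set $S$ satisfies the hypothesis of Theorem~\ref{thm:bate}. Choose $x\in S$ where both \eqref{eq:density} and \eqref{eq:density2} hold. For small $r$, Theorem~\ref{thm:bate} gives a $(C/r)$-Lipschitz map $\Psi$ with $|\Psi-\Phi|<\delta$ and $\Ha^n(\Psi(S))=0$. Then
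\[
c\le\Ha^n\big(\Psi(\overline B(x,r))\big)\le C^nr^{-n}\Ha^n_d(\overline B(x,r)\setminus S),
\]
which contradicts \eqref{eq:density2} as $r\to0$. Countably many open simplices with closure in $\Omega$ cover $\Omega$, so the proof is complete.
\end{proof}

\section{Quasiconformal projective metrics}\label{sec:qc}

In this section $n\ge2$. For $x\in\Omega$ and small $t>0$, put
\[
L(x,t)=\max_{|y-x|=t}d(x,y),\qquad l(x,t)=\min_{|y-x|=t}d(x,y).
\]
By \eqref{eq:additive}, these numbers are also the supremum of $d(x,y)$ over $|y-x|\le t$ and the infimum over $|y-x|\ge t$. In particular, $B(x,l(x,t))\subset D(x,t)$.

\begin{definition}
The identity map $(\Omega,|\cdot|)\to(\Omega,d)$ is \emph{metrically $H$-quasiconformal} if
\begin{equation}\label{eq:mqc}
\limsup_{t\to0}\frac{L(x,t)}{l(x,t)}\le H\qquad\text{for every }x\in\Omega .
\end{equation}
It is \emph{locally quasisymmetric} if there is a homeomorphism $\theta$ of $[0,\infty)$ such that each point has a neighborhood in which
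\[
\frac{d(x,y)}{d(x,z)}\le\theta\left(\frac{|x-y|}{|x-z|}\right)
\]
for all distinct $x,y,z$.
\end{definition}

Local quasisymmetry implies \eqref{eq:mqc} with $H=\theta(1)$. We prove Theorem~\ref{thm:bilip} in the following, slightly stronger form.

\begin{theorem}\label{thm:bilip2}
Let $d$ be a projective metric on $\Omega$ satisfying \eqref{eq:mqc}. Then there is a convex function $\psi\in C^1(\Omega)$ such that $f=\nabla\psi$ satisfies
\begin{equation}\label{eq:monotone}
c(n)H^{1-n}d(x,y)\le(f(y)-f(x))\cdot\frac{y-x}{|y-x|}\le|f(y)-f(x)|\le d(x,y)
\end{equation}
for all distinct $x,y\in\Omega$. If $(\Omega,d)$ is complete, then $f(\Omega)=\R^n$.
\end{theorem}

We first show in Proposition~\ref{prop:acl} that \eqref{eq:mqc} implies the hypothesis of the last part of Lemma~\ref{lem:smooth}. The proof is Gehring's argument for absolute continuity on lines (see \cite[Section~31]{Vai}), with the measure of Proposition~\ref{prop:mu} in the role of the volume of the image. We then construct the embedding for smooth metrics in Proposition~\ref{prop:embed}.

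\begin{proposition}\label{prop:acl}
If $d$ satisfies \eqref{eq:mqc}, then $\Lambda_v\le H\Lambda_w$ for all unit vectors $v$ and $w$.
\end{proposition}

\begin{proof}
Fix a unit vector $v$. We claim that $\lambda_\ell$ is absolutely continuous for almost every line $\ell$ parallel to $v$. It suffices to prove this in the interior of a fixed simplex $\Delta$. Let $\mu$ be as in Proposition~\ref{prop:mu}, and let $N_t(\ell)$ be the Euclidean $t$-neighborhood of $\ell$. Differentiating the projection of $\mu$ to $v^\perp$, we see that
\begin{equation}\label{eq:tube}
\limsup_{t\to0}t^{1-n}\mu(N_t(\ell))<\infty
\end{equation}
for almost every $\ell$. Fix such a line.

Let $E_k$ be the set of $x\in\Delta$ at Euclidean distance at least $1/k$ from $\partial\Delta$ such that $L(x,t)\le2H\,l(x,t)$ for all $0<t<1/k$. These sets are closed, and they cover $\inte\Delta$. By inner regularity, it is enough to show that $\lambda_\ell(E)=0$ for each compact $E\subset\ell\cap E_k$ of Euclidean length zero.

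For $t<1/k$, let $x_1,\dots,x_N$ be a maximal subset of $E$ that is $t$-separated in the Euclidean metric. Since $E$ is compact and has length zero, $Nt\to0$ as $t\to0$. The balls $D(x_i,t)$ cover $E$ and lie in $N_t(\ell)\cap\inte\Delta$. No point belongs to more than two of them. Put $l_i=l(x_i,t)$. Then \eqref{eq:lower} and \eqref{eq:tube} give
\[
c_n\sum_il_i^n\le\sum_i\mu(D(x_i,t))\le2\mu(N_t(\ell))\le Ct^{n-1}
\]
for small $t$, with $C$ independent of $t$. By H\"older's inequality,
\[
\lambda_\ell(E)\le2\sum_iL(x_i,t)\le4HN^{1-1/n}\Big(\sum_il_i^n\Big)^{1/n}\le C'(Nt)^{1-1/n}.
\]
Letting $t\to0$ proves the claim.

It follows that $\Lambda_v$ is absolutely continuous with respect to Lebesgue measure, with density
\[
g_v(x)=\lim_{t\to0^+}\frac{d(x,x+tv)}t\qquad\text{for almost every }x .
\]
The same holds for $w$. At each point where both limits exist, \eqref{eq:mqc} gives $g_v\le Hg_w$.
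\end{proof}

\begin{proposition}\label{prop:embed}
Let $d_F$ be a smooth projective metric on $U$ satisfying \eqref{eq:ecc}. Then \eqref{eq:monotone} holds for $d_F$, with $f$ the gradient of a smooth convex function on $U$.
\end{proposition}

\begin{proof}
Normalize the functions $b_u$ of Lemma~\ref{lem:hamel}(a) to vanish at a fixed point of $U$. They then depend smoothly on $u$. Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and define
\[
f(x)=\int_{S^{n-1}}b_u(x)\,u\,d\sigma(u).
\]
Since $F(x,\cdot)$ is a norm, we have $|\nabla_vF(x,u)\cdot w|\le F(x,w)$ for all $w$. Integration along segments gives $|b_u(y)-b_u(x)|\le d_F(x,y)$. This proves the last inequality in \eqref{eq:monotone}.

Fix $x$, and abbreviate $F(x,\cdot)$ to $F$. Then
\[
\frac{\partial f_i}{\partial x_j}(x)=\int_{S^{n-1}}u_i\,\partial_jF(u)\,d\sigma(u).
\]
The function $u_i\partial_jF-u_j\partial_iF$ is the derivative of $F$ along a one-parameter group of rotations, so its integral vanishes. Hence $Df$ is symmetric, and $f$ is a gradient.

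Now fix a unit vector $v$. Write $u=u'+tv$ with $u'\perp v$, and put $\phi(s)=F(u'+sv)$. Pairing $u$ with its reflection $u'-tv$, we obtain
\begin{equation}\label{eq:pair}
v\cdot Df(x)v=\int_{\{t>0\}}t\big(\phi'(t)-\phi'(-t)\big)\,d\sigma(u).
\end{equation}
The function $\phi$ is convex, so the integrand is non-negative. Convexity and the triangle inequality also give
\[
t\big(\phi'(t)-\phi'(-t)\big)\ge\phi(t)+\phi(-t)-2\phi(0)\ge2tF(v)-2F(u').
\]
Consider the spherical cap where $t>0$ and $|u'|\le1/(8H)$. There $t\ge3/4$, and \eqref{eq:ecc} gives $F(u')\le2H|u'|F(v)\le F(v)/4$. Thus the integrand in \eqref{eq:pair} is at least $F(v)$ on the cap. The cap has measure at least $c(n)H^{1-n}$, and so
\[
v\cdot Df(x)v\ge c(n)H^{1-n}F(x,v).
\]
In particular, the potential of $f$ is convex. Integrating along a segment in direction $v$ gives the first inequality in \eqref{eq:monotone}.
\end{proof}

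\begin{proof}[Proof of Theorem~\ref{thm:bilip2}]
Exhaust $\Omega$ by an increasing sequence of convex domains $U_j$ with compact closure in $\Omega$, and fix $x_0\in U_1$. By Proposition~\ref{prop:acl} and Lemma~\ref{lem:smooth}, there are smooth projective metrics $d_j$ on $U_j$ that satisfy \eqref{eq:ecc} and $|d_j-d|\le1/j$. Let $f_j=\nabla\psi_j$ be given by Proposition~\ref{prop:embed}, normalized by $f_j(x_0)=0$ and $\psi_j(x_0)=0$.

We have $|f_j(x)-f_j(y)|\le d(x,y)+1/j$, and $d$ is continuous. By the Arzel\`a--Ascoli theorem, a subsequence of $(f_j)$ converges locally uniformly to a map $f$. The corresponding functions $\psi_j$ converge to a convex function $\psi\in C^1(\Omega)$ with $\nabla\psi=f$. The inequalities \eqref{eq:monotone} pass to the limit.

The set $f(\Omega)$ is open by invariance of domain. If $(\Omega,d)$ is complete, then $f(\Omega)$ is also closed, because $f$ is bi-Lipschitz. Hence it equals $\R^n$.
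\end{proof}

For projective metrics, the infinitesimal condition thus improves to a global one.

\begin{corollary}
If a projective metric $d$ on $\R^n$ satisfies \eqref{eq:mqc}, then the identity map $(\R^n,|\cdot|)\to(\R^n,d)$ is quasisymmetric, and $(\R^n,d)$ is bi-Lipschitz equivalent to $\R^n$.
\end{corollary}

\begin{proof}
By \eqref{eq:mqc} and \eqref{eq:monotone}, the map $f$ is a metrically quasiconformal embedding of Euclidean $\R^n$ in itself. Such a map is surjective and quasisymmetric \cite{Hei}, \cite{Vai}. Both claims now follow from \eqref{eq:monotone}.
\end{proof}

Convex functions with quasiconformal gradient were studied by Kovalev and Maldonado \cite{KM} in connection with the quasiconformal Jacobian problem.

\section{Examples}\label{sec:examples}

\subsection{A metric with no bi-Lipschitz charts}

We prove Theorem~\ref{thm:example} by a Baire category argument. The obstruction to embedding is the one found by Laakso \cite{Laa} and by Lang and Plaut \cite{LP}: two approximate midpoints of a pair that is almost maximally stretched must have nearby images.

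Call a function of the form
\begin{equation}\label{eq:web}
d(x,y)=\sum_{j=1}^m|f_j(\alpha_j(x))-f_j(\alpha_j(y))|
\end{equation}
a \emph{web pseudometric} if the $\alpha_j\colon\R^n\to\R$ are affine and the $f_j\colon\R\to\R$ are continuous and non-decreasing. Let $\mathcal P$ be the closure of the set of web pseudometrics in $C(\R^n\times\R^n)$, with the topology of locally uniform convergence. Then $\mathcal P$ is a completely metrizable convex cone, and its elements are continuous pseudometrics satisfying \eqref{eq:additive}. It contains the Euclidean metric, which is a multiple of $\int|(x-y)\cdot u|\,d\sigma(u)$.

\begin{lemma}\label{lem:generic}
The proper, strictly projective metrics form a residual subset of $\mathcal P$.
\end{lemma}

\begin{proof}
The triples $(x,y,z)$ with $y\notin[x,z]$ form an open set, which is a countable union of compact sets. On each of these compact sets we require that $d(x,y)+d(y,z)>d(x,z)$. For each integer $k$ we also require that $\min_{|x|=R}d(0,x)>k$ for some $R$. Each condition is open. Each is also dense, since we may add a small multiple of the Euclidean metric.

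The first conditions make $d$ a strictly projective metric; for positivity, take $x=z$. The second conditions and \eqref{eq:additive} make its closed balls compact.
\end{proof}

\begin{definition}
Let $a\ne b$ and $k\ge1$. We let $\mathcal U(a,b,k)$ be the set of $d\in\mathcal P$ with the following property. There are consecutive points $a=a_0,a_1,\dots,a_N=b$ of $[a,b]$ and a set $J\subset\{1,\dots,N\}$ such that, with $d_i=d(a_{i-1},a_i)$,
\begin{enumerate}
\item[(i)] $\sum_{i\notin J}d_i<d(a,b)/k$;
\item[(ii)] for each $i\in J$ there are points $p_i,q_i$ within Euclidean distance $1/k$ of $[a,b]$ such that $d(p_i,q_i)>d_i/2$ and
\[
d(y,z)<\Big(\frac12+\frac1k\Big)d_i\qquad\text{for }y\in\{p_i,q_i\},\ z\in\{a_{i-1},a_i\}.
\]
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:diamonds}
The set $\mathcal U(a,b,k)$ is open and dense in $\mathcal P$.
\end{lemma}

\begin{proof}
For a fixed choice of points, the conditions are finitely many strict inequalities. Hence the set is open.

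For density, it suffices to approximate a web pseudometric \eqref{eq:web}. After a small perturbation, we may assume that $d(a,b)>0$ and that no $\alpha_j$ is constant on $[a,b]$. Put $v=b-a$. Reparametrizing the $f_j$, and changing their signs if necessary, we may assume that $\alpha_j(a+tv)=t$ for all $j$ and $t$.

Let $\tau$ be the reciprocal of a large integer. In each interval $(i\tau,(i+1)\tau)$, choose disjoint non-degenerate closed intervals $I_{i,1},\dots,I_{i,m}$. Let $g_j$ be the continuous function that agrees with $f_j$ on $\tau\mathbb Z$, is affine on each $I_{i,j}$, and is constant on the components of $\R\setminus\bigcup_iI_{i,j}$. Then $g_j\to f_j$ locally uniformly as $\tau\to0$.

Since $n\ge2$, there is a non-constant affine function $\beta$ that vanishes on $[a,b]$. For $\delta>0$, put $\alpha_j^\pm=\alpha_j\pm\delta\beta$ and
\[
d'(x,y)=\frac12\sum_{j=1}^m\sum_\pm|g_j(\alpha_j^\pm(x))-g_j(\alpha_j^\pm(y))| .
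\]
This is a web pseudometric with $d'(a,b)=d(a,b)$. It is arbitrarily close to $d$ if first $\tau$ and then $\delta$ are small. We show that $d'\in\mathcal U(a,b,k)$.

Identify $[a,b]$ with $[0,1]$. Its $d'$-length is carried by those intervals $I_{i,j}\subset[0,1]$ on which $g_j$ has positive slope. Consider one of them, with slope $s$, and let $I$ be a compact interval in its interior. All the other functions $g_{j'}$ are constant on $I_{i,j}$. Therefore, in a neighborhood of $I$ in $\R^n$,
\[
d'(x,y)=s\max\big\{|\alpha_j(x)-\alpha_j(y)|,\ \delta|\beta(x)-\beta(y)|\big\}.
\]
The linear parts of $\alpha_j$ and $\beta$ are independent. Choose a vector $w$ on which they take the values $0$ and $1/\delta$, respectively. Divide $I$ into short segments $[z-hv,z+hv]$, and associate with each the points $p=z+hw$ and $q=z-hw$. For small $h$,
\[
d'(z-hv,z+hv)=d'(p,q)=2sh,\qquad d'(p,z\pm hv)=d'(q,z\pm hv)=sh .
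\]
Thus these short segments satisfy (ii). Taking the intervals $I$ large enough gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
By Lemmas~\ref{lem:generic} and~\ref{lem:diamonds} and Baire's theorem, there is a proper, strictly projective metric $d$ that lies in $\mathcal U(a,b,k)$ for all distinct $a,b\in\mathbb Q^n$ and all integers $k\ge1$.

Suppose that $W$ is an open Euclidean ball and that $f$ is a bi-Lipschitz embedding of $(W,d)$ in a uniformly convex Banach space. Scale $f$ so that its least Lipschitz constant is $1$. Let $\gamma>0$ be such that $\|f(x)-f(y)\|\ge\gamma d(x,y)$ on $W$.

Given small $\e>0$, choose distinct rational points $a,b\in W$ with
\[
\|f(a)-f(b)\|>(1-\e)d(a,b).
\]
Choose $k>1/\e$ so large that the closed Euclidean $1/k$-neighborhood of $[a,b]$ lies in $W$. We use the notation from the definition of $\mathcal U(a,b,k)$. By (i) and \eqref{eq:additive},
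\[
\sum_{i\in J}\|f(a_i)-f(a_{i-1})\|>(1-2\e)d(a,b)\ge(1-2\e)\sum_{i\in J}d_i .
\]
Hence $\|f(a_i)-f(a_{i-1})\|>(1-2\e)d_i$ for some $i\in J$.

By (ii), the vectors $f(p_i)-f(a_{i-1})$ and $f(a_i)-f(p_i)$ have norm at most $(1/2+\e)d_i$, while their sum has norm greater than $(1-2\e)d_i$. Uniform convexity shows that $f(p_i)$ lies within $\omega(\e)d_i$ of the midpoint of $f(a_{i-1})$ and $f(a_i)$, where $\omega(\e)\to0$ as $\e\to0$. The same is true of $f(q_i)$. It follows that
\[
\gamma d_i/2<\gamma d(p_i,q_i)\le\|f(p_i)-f(q_i)\|\le2\omega(\e)d_i ,
\]
which is false for small $\e$.
\end{proof}

Theorem~\ref{thm:example} does not rule out weaker parametrizations that ignore the affine structure.

\begin{question}
Is every projective metric on a convex domain in $\R^n$ locally equivalent to a Euclidean domain by a homeomorphism that quasi-preserves the $n$-modulus of curve families?
\end{question}

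\subsection{A singular volume}

Let $g\colon\R\to\R$ be an increasing homeomorphism with $g'=0$ almost everywhere, and put
\[
d(x,y)=\sum_{i=1}^n|g(x_i)-g(y_i)| .
\]
This metric is projective, and its derivative in the affine coordinates vanishes Lebesgue almost everywhere. The space $(\R^n,d)$ is isometric to $\ell_1^n$. Its Hausdorff measure is a multiple of the product of $n$ copies of the Stieltjes measure $dg$, and so it is singular with respect to Lebesgue measure. Thus the rectifiable structure in Theorem~\ref{thm:measure} can be carried by a Lebesgue null set.

\subsection{Hyperbolic space}

For $n\ge2$, the Klein model of hyperbolic space is a complete projective metric on the unit ball. The volume of its balls grows exponentially. Hence the bound in Theorem~\ref{thm:measure} does not extend from simplices to balls, or to arbitrary convex sets.

In this example the upper limit in \eqref{eq:mqc} is locally bounded. The space is not doubling, so it has no bi-Lipschitz embedding in $\R^n$. Thus the bound $H$ in Theorem~\ref{thm:bilip} must be uniform.

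The induction in Lemma~\ref{lem:bounds} uses totally geodesic subspaces of every dimension. A general $G$-space need not contain any in dimensions between $2$ and $n-1$, and our method leaves the following question open.

\begin{question}
Does every Busemann $G$-space of topological dimension $n$ have locally finite Hausdorff $n$-measure?
\end{question}

\end{document}
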